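\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\pist}{\pi_{\rm st}}
\newcommand{\piGU}{\pi_{\scriptscriptstyle G/U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Poisson $T$-Pfaffian of the basic affine space]{On a toric chart and the Poisson $T$-Pfaffian splitting of the basic affine space}
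\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply-connected semi-simple algebraic group in characteristic $p>3$ and $U$ a maximal unipotent subgroup. We give a short proof of the theorem of Peng and Yu that the standard Poisson structure on $G/U$ has a Poisson $T$-Pfaffian, unique up to a scalar, whose $(p-1)$-st power is a Frobenius splitting. We first write the Poisson structure in one toric chart, where it has constant coefficients. We then reduce existence, uniqueness and splitting to a single spanning condition in linear algebra. Finally, we verify this condition by exhibiting a triangular matrix with diagonal entries in $\{2,4,6\}$.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>2$, let $G$ be a simply-connected semi-simple algebraic group over $k$, and let $B=TU$ be a Borel subgroup with maximal torus $T$ and unipotent radical $U$. The basic affine space $G/U$ carries a standard Poisson structure $\piGU$, invariant under left translation by $T$. Wedging the top divided power of $\piGU$ with vector fields of this action produces the anti-canonical sections known as Poisson $T$-Pfaffians, which were introduced over $\CC$ by J.-H. Lu and V. Mouquin \cite{LMo}.

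The main theorem of J. Peng and S. Yu \cite[Theorem E]{PY} says that for $p>3$ such a section exists, is unique up to a scalar, and gives a Frobenius splitting in the sense of Mehta and Ramanathan \cite{MR}. Their proof establishes a splitting criterion for Poisson CGL extensions, applies it to Bott-Samelson varieties through the formulas of B. Elek and J.-H. Lu \cite{EL}, and descends to $G/B$. It then lifts to $G/U$ by a mixed product decomposition obtained from the Drinfeld double. We know of no other proof. The recent paper \cite{P} quotes the theorem and develops analogues for moduli spaces.

In this paper we work on $G/U$ from the start, and none of those intermediate steps is needed. The theorem follows from one formula for $\piGU$, namely (\ref{eq-pi}), and one contraction of that formula, namely (\ref{eq-tri}). The outside facts we use are Chevalley bases, the Bruhat decomposition, and the coordinate formula for the trace of Frobenius.

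The ingredients have precedents. The chart is given by the factorization parameters of Lusztig \cite{Lus} and Fomin--Zelevinsky \cite{FZ}. Over $\CC$, the use of multiplicativity to show that these parameters are log-canonical goes back to \cite{HKKR}; see also \cite{GSV,KZ}. Peng and Yu use coordinates of the same kind in the last step of their proof, to read off splitting and uniqueness. The standard splitting of an open torus also underlies the splitting of upper cluster algebras in \cite{BMRS}. Our spanning condition is called $\TT$-log-symplecticity by Lu and Matviichuk \cite{LMa}. It is verified for related log-canonical structures on affine space in \cite{LMa} and in the proof of \cite[Theorem C]{PY}. Our contribution is the direct argument on $G/U$, which uses none of these results.

\subsection{The Poisson structure $\piGU$ in a toric chart}
Let $\ft$ be the Lie algebra of $T$. For a root $\alpha$, let $u_\alpha\colon k\to G$ be the root subgroup and $h_\alpha\in\ft$ the coroot. The structure $\piGU$, recalled in \S\ref{sec-st}, depends on an invariant form on the complex Lie algebra of the same type as $G$. As in \cite{PY}, the form is normalized so that $d_\alpha=\la\alpha,\alpha\ra/2\in\{1,2,3\}$ for every root $\alpha$.

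Fix a reduced expression $w_0=s_{\alpha_1}\cdots s_{\alpha_n}$ of the longest element of the Weyl group, and put
\[
H_j=d_{\alpha_j}h_{\alpha_j}\in\ft,\qquad c_{ij}=\la\alpha_i,\alpha_j\ra\in\ZZ .
\]
Then $c_{ij}=c_{ji}$, and $\alpha_i(H_j)=c_{ij}$ in $k$. On the torus $S=T\times(k^\times)^n$, with points $(t,z_1,\dots,z_n)$, let $D_j=z_j\,\partial/\partial z_j$. For $h\in\ft$, let $\partial_h$ be the vector field generated by translation of the first factor.

\begin{thmA}
The map
\[
\Phi\colon S\longrightarrow G/U,\qquad (t,z)\longmapsto t\,u_{-\alpha_1}(z_1)\cdots u_{-\alpha_n}(z_n)\,U
\]
is a $T$-equivariant open embedding, and in this chart
\begin{equation}\label{eq-pi}
\piGU=\sum_{j}\partial_{H_j}\wedge D_j+\sum_{i<j}c_{ij}\,D_i\wedge D_j .
\end{equation}
\end{thmA}

\subsection{Frobenius splittings via toric charts}
Let $\TT$ be an algebraic torus over $k$. By a \emph{$\TT$-Poisson variety} we mean an irreducible non-singular $\TT$-variety $X$ with a $\TT$-invariant Poisson bivector field $\pi$. We write $N=\dim X$, and $\partial_h$ for the vector field generated by $h\in{\rm Lie}(\TT)$. The divided powers of $\pi$ are defined on $1$-forms by
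\[
\pi^{[m]}(\xi_1,\dots,\xi_{2m})={\rm Pf}\big(\pi(\xi_i,\xi_j)\big)_{1\le i,j\le 2m}.
\]

\begin{definition}[\cite{LMo,PY}]\label{def-pf}
Let $r$ be the largest integer with $\pi^{[r]}\ne0$. A \emph{Poisson $\TT$-Pfaffian} of $(X,\pi)$ is a non-zero section of $\omega_X^{-1}$ of the form
\[
\sigma=\pi^{[r]}\wedge\partial_{h_1}\wedge\dots\wedge\partial_{h_{N-2r}},\qquad h_i\in{\rm Lie}(\TT).
\]
\end{definition}

Let $F$ be the absolute Frobenius morphism of $X$. A \emph{Frobenius splitting} is an $\calO_X$-linear map $F_*\calO_X\to\calO_X$ sending $1$ to $1$. For $\sigma\in H^0(X,\omega_X^{-1})$, the section $\sigma^{p-1}$ induces an $\calO_X$-linear map $\phi_\sigma\colon F_*\calO_X\to\calO_X$, recalled in \S\ref{sec-trace}.

Suppose that $X$ contains a torus $S\cong(k^\times)^N$ as an open subset, with coordinates $x_1,\dots,x_N$. Let $\fs$ be the $k$-span of the vector fields $x_i\,\partial/\partial x_i$. If $\pi|_S\in\wedge^2\fs$, contraction with $\pi$ gives a linear map $\pi^\sharp\colon\fs^*\to\fs$. Our convention is $(u\wedge v)^\sharp(\xi)=\xi(u)v-\xi(v)u$.

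\begin{thmB}
Assume that
\begin{enumerate}
\item[\rm(a)] $\pi|_S\in\wedge^2\fs$, and $\partial_h|_S\in\fs$ for all $h\in{\rm Lie}(\TT)$;
\item[\rm(b)] $\fs$ is spanned by $\pi^\sharp(\fs^*)$ together with the $\partial_h|_S$.
\end{enumerate}
Then $(X,\pi)$ has a Poisson $\TT$-Pfaffian, in which the $h_i$ may be taken from any given basis of ${\rm Lie}(\TT)$. Every Poisson $\TT$-Pfaffian $\sigma$ satisfies
\begin{equation}\label{eq-sigma}
\sigma|_S=c\,x_1\cdots x_N\,\frac{\partial}{\partial x_1}\wedge\dots\wedge\frac{\partial}{\partial x_N}
\quad\text{for some }c\in k^\times,
\end{equation}
and any two are proportional. If $c^{p-1}=1$, then $\phi_\sigma$ is a Frobenius splitting of $X$.
\end{thmB}

\subsection{The Frobenius splitting of $G/U$}
Applying Theorem B to the chart of Theorem A, we obtain the theorem of Peng and Yu.

\begin{thmC}
Let $p>3$, and let $T$ act on $G/U$ by left translation. Then $(G/U,\piGU)$ has a Poisson $T$-Pfaffian $\sigma$ such that $\sigma^{p-1}$ induces a Frobenius splitting of $G/U$. Every Poisson $T$-Pfaffian of $(G/U,\piGU)$ is a scalar multiple of $\sigma$.
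\end{thmC}

\section{The Poisson structure $\piGU$ in a toric chart}

\subsection{The standard Poisson structure}\label{sec-st}
The Lie algebra of $G$ is $\fg=\fg_\ZZ\otimes k$, where $\fg_\ZZ$ is the span of a Chevalley basis of the corresponding complex Lie algebra. The root vectors satisfy $[e_\alpha,e_{-\alpha}]=h_\alpha$. The subgroup $u_\alpha$ has tangent vector $e_\alpha$, and $\Ad_{u_\alpha(z)}$ is the reduction of $\exp(z\operatorname{ad}e_\alpha)$, a matrix with entries in $\ZZ[z]$.

We write $gv$ and $vg$ for the left and right translates of a multivector $v$ by $g\in G$. The standard Poisson structure on $G$ is
\[
\pist(g)=g\Lambda-\Lambda g,\qquad \Lambda=\sum_{\beta>0}d_\beta\,e_{-\beta}\wedge e_\beta ,
\]
and $\piGU$ is its projection to $G/U$. The projection is well defined because right-invariant fields descend to $G/U$, while $g\Lambda$ projects to zero. Directly from the definition,
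\begin{equation}\label{eq-mult}
\pist(gg')=g\,\pist(g')+\pist(g)\,g',\qquad \pist(t)=0\quad(g,g'\in G,\ t\in T).
\end{equation}

\begin{lemma}\label{le-one}
If $\alpha$ is a simple root and $y=u_{-\alpha}(z)$, then $\pist(y)=(d_\alpha h_\alpha\wedge ze_{-\alpha})\,y$.
\end{lemma}

\begin{proof}
The claim is that $\Ad_y\Lambda-\Lambda=d_\alpha h_\alpha\wedge ze_{-\alpha}$. Both sides come from $(\wedge^2\fg_\ZZ)[z]$, so we may check it over $\CC$. Since $\alpha$ is simple, $\Ad_y$ preserves the span of the $e_\beta$ and the span of the $e_{-\beta}$, where $\beta$ runs over the positive roots other than $\alpha$. The invariant form puts these two spaces in duality, with dual bases $(e_\beta)$ and $(d_\beta e_{-\beta})$. Hence $\Ad_y$ fixes $\sum_{\beta\ne\alpha}d_\beta e_{-\beta}\wedge e_\beta$. The remaining term $d_\alpha e_{-\alpha}\wedge e_\alpha$ changes by the stated amount, because $\Ad_ye_{-\alpha}=e_{-\alpha}$ and $\Ad_ye_\alpha=e_\alpha-zh_\alpha-z^2e_{-\alpha}$.
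\end{proof}

\subsection{The toric chart}
Let $U_-$ be the unipotent radical of the Borel subgroup opposite to $B$. For a simple root $\alpha$, let $\dot s_\alpha$ be a representative of $s_\alpha$. We use two standard facts about the Bruhat decomposition, valid in every characteristic \cite[\S8.3]{Spr}.
\begin{enumerate}
\item[(B1)] Multiplication $T\times U_-\times U\to G$ is an open embedding. Hence so are $T\times U_-\to G/U$ and $U_-\to G/B$. The cell $Bw_0B/B$ is open in $G/B$.
\item[(B2)] If $w=s_\alpha w'$ and $\ell(w)=\ell(w')+1$, then $(a,x)\mapsto u_\alpha(a)\dot s_\alpha x$ is an isomorphism $k\times Bw'B/B\to BwB/B$.
\end{enumerate}

\begin{lemma}\label{le-chart}
The map $\Phi$ is an open embedding.
\end{lemma}

\begin{proof}
Let $w=s_\alpha w'$ be as in (B2). The identity
\[
\begin{pmatrix}1&0\\ z&1\end{pmatrix}=
\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
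\begin{pmatrix}z&1\\0&z^{-1}\end{pmatrix}
\]
in $SL_2$ gives $u_{-\alpha}(z)=u_\alpha(z^{-1})\dot s_\alpha b(z)$ for a morphism $b\colon k^\times\to B$. The map $(z,x)\mapsto(z^{-1},b(z)x)$ is an automorphism of $k^\times\times Bw'B/B$. So by (B2), the map $(z,x)\mapsto u_{-\alpha}(z)x$ is an open embedding of $k^\times\times Bw'B/B$ into $BwB/B$. Applying this $n$ times, we see that $z\mapsto u_{-\alpha_1}(z_1)\cdots u_{-\alpha_n}(z_n)B$ is an open embedding of $(k^\times)^n$ into $Bw_0B/B$. By (B1), the product of the $u_{-\alpha_j}(z_j)$ is then an open embedding into $U_-$, and $\Phi$ is an open embedding into $G/U$.
\end{proof}

\subsection{Proof of Theorem A}
Equivariance is clear, so by Lemma \ref{le-chart} only (\ref{eq-pi}) remains. Put
\[
y_j=u_{-\alpha_j}(z_j),\qquad a_j=ty_1\cdots y_{j-1},\qquad b_j=y_j\cdots y_n,
\]
and lift $\Phi$ to the map $\Psi\colon S\to G$, $\Psi(t,z)=ty_1\cdots y_n$. By (\ref{eq-mult}) and Lemma \ref{le-one},
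\[
\pist(\Psi(t,z))=\sum_j\,(a_jH_jb_j)\wedge(a_j\,z_je_{-\alpha_j}\,b_j).
\]
The second factor is $\Psi_*D_j$. To find the first, move an element $s\in T$ to the left:
\[
a_j\,s\,b_j=\Psi\big(ts,\ \alpha_1(s)z_1,\dots,\alpha_{j-1}(s)z_{j-1},\ z_j,\dots,z_n\big).
\]
Differentiating at $s=1$ in the direction $H_j$ gives
\[
a_jH_jb_j=\Psi_*\Big(\partial_{H_j}+\sum_{i<j}c_{ij}D_i\Big).
\]
Thus $\pist(\Psi(t,z))$ is the image under $\Psi_*$ of the right-hand side of (\ref{eq-pi}). Projecting to $G/U$ finishes the proof.\qed

\section{Frobenius splittings via toric charts}

\subsection{The trace of Frobenius}\label{sec-trace}
On a non-singular variety $X$, the Cartier operator identifies $F_*\omega_X^{1-p}$ with $\mathcal{H}om_{\calO_X}(F_*\calO_X,\calO_X)$. We recall this identification on an open torus with coordinates $x_1,\dots,x_N$; see \cite[Lemma 1.3.6 and Proposition 1.3.7]{BK}. If $\sigma=f\,\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_N$, then $\sigma^{p-1}$ corresponds to the map
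\begin{equation}\label{eq-trace}
\phi_\sigma(g)={\rm Tr}(f^{p-1}g).
\end{equation}
Here ${\rm Tr}$ is additive, and for $\lambda\in k$ and $\nu\in\ZZ^N$ it sends $\lambda x^\nu(x_1\cdots x_N)^{p-1}$ to $\lambda^{1/p}x^{\nu/p}$ if $\nu\in p\ZZ^N$, and to $0$ otherwise.

\subsection{Proof of Theorem B}
By (a) and the normal form of an alternating form, $\pi^\sharp(\fs^*)$ has a basis $v_1,\dots,v_{2r}$ such that
\[
\pi|_S=v_1\wedge v_2+\dots+v_{2r-1}\wedge v_{2r}.
\]
On $S$ we then have $\pi^{[r]}=v_1\wedge\dots\wedge v_{2r}$, and $\pi^{[m]}=0$ for $m>r$. As $S$ is dense, $r$ is the integer of Definition \ref{def-pf}. By (b), we can complete $v_1,\dots,v_{2r}$ to a basis of $\fs$ by vectors $\partial_{h_1},\dots,\partial_{h_{N-2r}}$, with the $h_i$ in the given basis of ${\rm Lie}(\TT)$. The global section $\pi^{[r]}\wedge\partial_{h_1}\wedge\dots\wedge\partial_{h_{N-2r}}$ is non-zero on $S$, so it is a Poisson $\TT$-Pfaffian.

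By (a), every Poisson $\TT$-Pfaffian $\sigma$ restricts to an element of the one-dimensional space $\wedge^N\fs$. Since $S$ is dense, this proves (\ref{eq-sigma}) and uniqueness up to a scalar. If $c^{p-1}=1$, then (\ref{eq-trace}) gives
\[
\phi_\sigma(1)|_S={\rm Tr}\big((x_1\cdots x_N)^{p-1}\big)=1 .
\]
The regular function $\phi_\sigma(1)$ therefore equals $1$ on all of $X$.\qed

\section{The Frobenius splitting of $G/U$}

\subsection{Proof of Theorem C}
Identify $S=T\times(k^\times)^n$ with an open subset of $G/U$ by Theorem A. As coordinates on $S$, take the fundamental weights of $T$ and $z_1,\dots,z_n$. The corresponding basis of $\fs$ consists of the $\partial_{h_\alpha}$, with $\alpha$ simple, and $D_1,\dots,D_n$. Condition (a) of Theorem B holds by (\ref{eq-pi}).

To check condition (b), define $\xi_m\in\fs^*$ for $1\le m\le n$ by
\[
\xi_m(\partial_h)=\alpha_m(h),\qquad \xi_m(D_j)=\delta_{mj}.
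\]
Contracting $\xi_m$ with the two sums in (\ref{eq-pi}) gives, respectively,
\[
\sum_jc_{mj}D_j-\partial_{H_m}
\qquad\text{and}\qquad
\sum_{j>m}c_{mj}D_j-\sum_{j<m}c_{mj}D_j .
\]
The terms with $j<m$ cancel, and we obtain
\begin{equation}\label{eq-tri}
\piGU^\sharp(\xi_m)+\partial_{H_m}=c_{mm}D_m+2\sum_{j>m}c_{mj}D_j .
\end{equation}
These $n$ vectors are triangular in $D_1,\dots,D_n$. The diagonal entries $c_{mm}\in\{2,4,6\}$ are non-zero in $k$ because $p>3$. Hence every $D_j$ lies in the span of $\piGU^\sharp(\fs^*)$ and the $\partial_h$, which is (b).

Theorem B now provides a Poisson $T$-Pfaffian $\sigma$ in which the $h_i$ are simple coroots, and shows that it is unique up to a scalar. Both $\piGU$ and the $\partial_{h_i}$ have coefficients in $\mathbb{F}_p$ in our basis of $\fs$. So the constant $c$ in (\ref{eq-sigma}) lies in $\mathbb{F}_p^\times$, and $c^{p-1}=1$. Therefore $\sigma^{p-1}$ induces a Frobenius splitting of $G/U$.\qed

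\begin{remark}
The hypothesis $p>3$ was used only to invert the $c_{mm}$. Theorem C therefore also holds for $p=3$ if no $d_\alpha$ equals $3$. With short roots of squared length $2$, this means that $G$ has no factor of type $G_2$. The exception is necessary. If $p=3=d_{\alpha_m}$, then $H_m=0$ and $c_{im}=0$ in $k$ for all $i$. So $D_m$ occurs neither in (\ref{eq-pi}) nor in any $\partial_h$, and no Poisson $T$-Pfaffian exists.
\end{remark}

\end{document}
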